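\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{situation}[thm]{Situation}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\trop}{\mathfrak{trop}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Analytic continuation of bounding cochains and its limits}
\author{Claude}
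\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Yuan, proper unobstructedness passes from one member of a connected family of graded Lagrangians to all the others. We show that a single bounding cochain on one member with generic periods is enough, and that no grading is needed in dimension at most three. For arbitrary Maslov class, we prove that bounding cochains continue until a coefficient of degree at least three reaches norm one. The continuation can indeed stop: for every $n\ge4$ we construct a torus in $\C^n$ that is Lagrangian isotopic to the Clifford torus and has no weak bounding cochain.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Throughout, $(X,\omega)$ is a connected symplectic $2n$-manifold, either closed or convex at infinity. We consider a smooth family $\{L_s\}_{s\in\cS}$ of closed, connected, oriented, relatively spin Lagrangians over a connected manifold $\cS$. After passing to the universal cover of $\cS$, we identify the homology groups of all members with those of one member $L$. We fix a component $\TT$ of $\Hom(H_1(L),\C^*)$ and call its points \emph{local systems}. If $H_1(L)$ is torsion free there is only one component.

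Yuan \cite[Theorem 1.1]{Y} proved that if the $L_s$ are graded and one of them is \emph{properly unobstructed}, then all of them are. This hypothesis amounts to having a bounding cochain for every local system. We reduce it to one bounding cochain, and we examine how far the grading can be removed.

Say that $L$ has \emph{generic periods} if every class in $\pi_2(X,L)$ of zero area has torsion boundary in $H_1(L)$. Among the small deformations of any $L$, this excludes only countably many hyperplanes in the flux space $H^1(L;\R)$. Consider three conditions.
\begin{enumerate}[(A)]
\item $H^d(L;\R)=0$ for all $d>1$ congruent to $1$ modulo the minimal Maslov number $N$. This holds if $L$ is graded ($N=0$), and also if $N\ge n$.
\item $n\le3$. In this case we use almost complex structures without holomorphic disks or spheres of negative Maslov index. Generic ones have this property.
\item There is a smooth family of tame $J_s$ such that no stable $J_s$-holomorphic disk on $L_s$ has negative Maslov index. In this case we use the $J_s$.
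\end{enumerate}

\begin{thm}\label{main}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Suppose that some member is properly unobstructed, or that some member with generic periods has one weak bounding cochain of degree one, for one local system. Then every member is properly unobstructed.

If no member is properly unobstructed, the members having such a cochain form a closed set. Locally, this set is the preimage under the flux of a finite union of rational polytopes of dimension less than $b_1(L)$.
\end{thm}

Applied to each component $\TT$, this contains Yuan's theorem. We deduce it from a statement with no hypothesis on Maslov indices, in which cochains of all odd degrees take part. Such a cochain is \emph{small} if its coefficients in degrees $\ge3$ have norm $<1$, and \emph{bounded} if they have norm $\le1$; see \S\ref{defs}. Let $\cU_+$ (resp.\ $\cU_0$) be the set of $s$ such that $L_s$ has a small (resp.\ bounded) weak bounding cochain for some local system. Define $\cG_+$ and $\cG_0$ likewise, requiring one for every local system in a nonempty Zariski open subset of $\TT$.

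\begin{thm}\label{general}
For an arbitrary family the following hold.
\begin{enumerate}[\upshape(a)]
\item $\cG_+$ is open and $\cG_0$ is closed.
\item If $L_s$ has generic periods, then $s\in\cU_+$ implies $s\in\cG_+$, and $s\in\cU_0$ implies $s\in\cG_0$.
\item $\cU_0$ is closed. Locally, it is the preimage under the flux of a finite union of rational polytopes.
\end{enumerate}
\end{thm}

Thus a path can leave $\cG_+$ only through a point of $\cG_0\setminus\cG_+$, where a coefficient of degree $\ge3$ is forced to have norm one. This does happen, and the dimension bound in (B) is optimal.

\begin{thm}\label{example}
If $n\ge4$, then $X$ contains a Lagrangian torus that is Lagrangian isotopic to a product torus in a Darboux ball and has no bounded weak bounding cochain, for any local system and any spin structure.
\end{thm}

\subsection{Applications}
It is deduced in \cite[Proposition 1.2]{Y} that the tori in $\C^2$, $\mathbb{CP}^2$ and $S^2\times S^2$ are unobstructed, because they are isotopic to monotone ones. We can now say in which dimensions this reasoning is valid.

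\begin{prop}\label{monotone}
Let $\{L_t\}_{t\in[0,1]}$ be a Lagrangian isotopy with $L_0$ monotone. If $n\le3$, or if the flux is linear in $t$, then $L_1$ has a small weak bounding cochain for every local system. For each $n\ge4$, the conclusion fails for some isotopy of the Clifford torus in $\C^n$, and likewise in $\mathbb{CP}^n$.
\end{prop}

For SYZ fibrations, the shape of the base can replace genericity, and sometimes also the initial bounding cochain.

\begin{prop}\label{syz}
Let an open subset of $X$ be smoothly fibered by Lagrangian tori over a connected oriented base $B$. Suppose that the fibers are graded or satisfy \textup{(C)}. Suppose also that, for some compact $B'\subseteq B$, the affine segments with both ends in $B'$ cover a dense subset of $B$. Then either all fibers are properly unobstructed, or no fiber has a weak bounding cochain of degree one. The second case requires a nonzero monodromy invariant class in $H^2(L;\R)$.
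\end{prop}

Here the fibers carry their translation invariant spin structures. The condition on segments is automatic when $B$ is compact.

\subsection{Unobstructedness in all odd degrees}\label{defs}
Let $\Lambda=\C((T^\R))$ be the Novikov field, with norm $e^{-\val}$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. Write $E(\beta)$ for the area and $\mu(\beta)$ for the Maslov index of $\beta\in H_2(X,L)$. Let $\m_{k,\beta}$ be the $A_\infty$ operations on $H^*(L;\R)$.

\subsubsection{Bounding cochains}
We consider odd classes $b=b_1+x$, where $b_1\in H^1(L;\Lambda_+)$ and $x$ has components of degree $\ge3$. We call $b$ \emph{small} if $x$ has coefficients in $\Lambda_+$, as in \cite{FOOO}. We call it \emph{bounded} if $x$ has coefficients in $\Lambda_0$, as in \cite{Fu}. It is a \emph{weak bounding cochain} for $\rho\in\TT$ if
\[
\m^\rho(b):=\sum_{k,\beta}T^{E(\beta)}\rho(\partial\beta)\,\m_{k,\beta}(b,\dots,b)\ \in\ \Lambda\cdot\one .
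\]
If $L$ is graded, then $b_1$ is a weak bounding cochain whenever $b$ is. So in that case nothing is lost by working in degree one.

\subsubsection{Proper unobstructedness}
Let $Q$ be the part of positive cohomological degree of $\sum_\beta T^{E(\beta)}Y^{\partial\beta}\m_{0,\beta}$, viewed as a Laurent series on $\TT$. Following \cite{Y}, we call $L$ \emph{properly unobstructed} if $Q=0$.

A disk of negative Maslov index, appearing at one instant of an isotopy, can move a bounding cochain out of degree one. The vanishing of $Q$ is then no longer invariant. We work instead with the set of local systems that admit a bounding cochain. This set is always invariant, and we study it by projecting the Maurer--Cartan space to the torus of local systems.

\subsection{Related work}
The idea of continuing unobstructedness analytically is due to Yuan \cite{Y}, who has since applied it to disk potentials in the graded setting \cite{Y26}. The local analytic charts, and the trick that compares nearby Lagrangians, are due to Fukaya \cite{Fu}.

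Shelukhin, Tonkonog and Vianna \cite{STV} proved, for any Maslov class, that the lowest order of the full Maurer--Cartan function is concave along isotopies of linear flux. Their invariant includes the superpotential, so it does not decide whether bounding cochains exist. They suggest that concavity may lead to the unobstructedness of SYZ fibers, and Proposition \ref{syz} follows this suggestion. The rescaling used for Proposition \ref{monotone} is the one that Palmer and Woodward \cite{PW} use for Maslov flows. Twisting $\Lambda$ by a character of its value group, as in Lemma \ref{galois}, is a standard device.

Auroux \cite{Au} showed that disks of negative Maslov index produce extended deformations of the mirror. Our torus is built from a blow-up, in the manner of \cite{AAK,Au}. That a disk of least area can obstruct a Lagrangian is well known; see \cite{LS} for a recent immersed instance. The point of Theorem \ref{example} is that this can occur in the isotopy class of a monotone torus.

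\section{$A_\infty$ algebras and bounding cochains}

\subsection{$A_\infty$ algebras associated to Lagrangians}
Let $\Gamma$ be the image of $\pi_2(X,L)$ in $H_2(X,L)$. For a tame almost complex structure $J$, or a path of them, let $G(J)\subseteq\Gamma$ be the monoid generated by the classes of holomorphic stable disks. By Gromov compactness, $E>0$ on $G(J)\setminus0$, and only finitely many elements have area below a given bound. If $X$ is noncompact, all $J$ agree with a fixed convex structure outside a compact set.

We take the following results of the virtual theory as given \cite{Fu,Kur,Y20}. Items (F1)--(F3) are those used in \cite[\S\S2.4--2.7, 4.5, 4.6]{Y}, without the sign condition on $\mu$ imposed there. Fukaya's construction assumes no such condition.

\begin{enumerate}[(F1)]
\item A tame $J$ and auxiliary choices give an $A_\infty$ algebra $\m=(\m_{k,\beta})_{\beta\in G(J)}$ on $H^*(L;\R)$. It has unit $\one$, and $\deg\m_{k,\beta}=2-k-\mu(\beta)$ and $\m_{0,0}=\m_{1,0}=0$. It satisfies the divisor axiom: for $c\in H^1(L;\R)$,
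\[
\textstyle\sum_i\m_{k+1,\beta}(x_1,\dots,x_{i-1},c,x_i,\dots,x_k)=\langle c,\partial\beta\rangle\,\m_{k,\beta}(x_1,\dots,x_k).
\]
\item Let $\m,\m'$ be such algebras for the two ends of a path $\mathbf J$. Then there is a unital $A_\infty$ homomorphism $\f=(\f_{k,\beta})_{\beta\in G(\mathbf J)}$ from $\m$ to $\m'$, with $\deg\f_{k,\beta}=1-k-\mu(\beta)$, $\f_{0,0}=0$ and $\f_{1,0}=\mathrm{id}$.
\item (Fukaya's trick.) Let $F$ be a compactly supported diffeomorphism, $C^1$-close to the identity, such that $F(L)$ is Lagrangian and $F_*J$ is tame. Then $F_*\m$ is an algebra as in (F1) for $(F(L),F_*J)$.
\item Suppose that $\beta$ has the least area among nonconstant stable disks, and that its moduli space $\mathcal M_1(\beta)$ with one boundary marked point consists of regular smooth disks. Then $\m_{0,\beta}$ is Poincar\'e dual to $\mathrm{ev}_*[\mathcal M_1(\beta)]$.
\end{enumerate}

Put $P_\beta(x)=\sum_k\m_{k,\beta}(x,\dots,x)$. If the components of $x$ have degree $\ge3$, the $k$th term lies in degrees $\ge2-\mu(\beta)+2k$. Hence $P_\beta$ is a polynomial in $x$ with real coefficients. The divisor axiom gives, for bounded $b=b_1+x$,
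\begin{equation}\label{divisor}
\m^\rho(b)=\sum_\beta T^{E(\beta)}\rho(\partial\beta)\,e^{\langle b_1,\partial\beta\rangle}P_\beta(x).
\end{equation}

\subsection{Admissible almost complex structures}
Fix $s_0\in\cS$ and a Weinstein neighborhood of $L_{s_0}$. For a $C^1$-small closed one-form $\alpha$, a cut-off fiberwise translation gives a diffeomorphism $F_\alpha$ that is $C^1$-close to the identity and carries $L_{s_0}$ to the graph of $\alpha$. The area function of the graph is
\[
E_\xi(\beta)=E(\beta)+\langle\xi,\partial\beta\rangle,\qquad\xi=[\alpha].
\]
For $s$ near $s_0$, the member $L_s$ is such a graph. We write $F_s$ for the diffeomorphism and $\xi(s)$ for the class, which is the \emph{flux}.

\begin{situation}\label{sit}
We are given a submonoid $M\subseteq2\Z$ and nonempty sets $\cJ_s$ of tame almost complex structures, with two properties.
\begin{enumerate}[(i)]
\item Any two elements of $\cJ_s$ are joined by a path along which all stable disks on $L_s$ have Maslov index in $M$.
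\item For each $s_0$ there is $J\in\cJ_{s_0}$ such that $F_{s*}J\in\cJ_s$ for all $s$ near $s_0$.
\end{enumerate}
We then use only cochains in $V=\bigoplus_{1-d\in M}H^d(L)$.
\end{situation}

Taking $M=2\Z$ and all tame structures gives $V=H^{\mathrm{odd}}(L)$. This is the setting of Theorem \ref{general}.

\begin{lem}\label{cases}
Under \textup{(A)}, \textup{(B)} or \textup{(C)}, Situation \ref{sit} holds with $V=H^1(L)$.
\end{lem}

\begin{proof}
For (A), take $M=N\Z$ and all tame structures. In the other two cases take $M=2\Z_{\ge0}$.

For (C), let $\cJ_s$ consist of the structures joined to $J_s$ by a path as in (i). Let $\sigma$ run along a short path from $s_0$ to $s$. The structures $(F_sF_\sigma^{-1})_*J_\sigma$ are tame and join $F_{s*}J_{s_0}$ to $J_s$. Their stable disks on $L_s$ correspond to the $J_\sigma$-holomorphic ones on $L_\sigma$. This proves (ii).

For (B), let $\cJ_s$ consist of the tame structures without holomorphic disks on $L_s$ or spheres of negative Maslov index. Then (ii) is clear. Over a generic path with fixed ends, the unparametrized simple disks and spheres form manifolds of dimensions $n-2+\mu$ and $2n-5+2c_1$ \cite{MS}. For $n\le3$ these numbers are negative if $\mu\le-2$, respectively $c_1\le-1$. Every nonconstant sphere covers a simple one. By Lazzarini's theorem \cite{La}, the class of a nonconstant holomorphic disk is a sum of classes of simple curves. So no negative index occurs along the path, which proves (i). The same count for a single generic $J$ shows that $\cJ_s\neq\varnothing$.
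\end{proof}

\subsection{Invariance}
In Situation \ref{sit}, let $\cR_+(s)$ and $\cR_0(s)$ be the sets of $\rho\in\TT$ that admit a small, respectively bounded, weak bounding cochain in $V\otimes\Lambda_0$. Define $\cU_\bullet$ and $\cG_\bullet$ from $\cR_\bullet$ as in the introduction, for $\bullet\in\{+,0\}$.

\begin{lem}\label{invariance}
The sets $\cR_\bullet(s)$ depend neither on $J\in\cJ_s$ nor on the auxiliary choices.
\end{lem}

\begin{proof}
Apply (F2) to a path as in (i). For a bounded $b=b_1+x$, put
\[
\f_*b=\sum_{k,\beta}T^{E(\beta)}\rho(\partial\beta)\,\f_{k,\beta}(b,\dots,b).
\]
For fixed $\beta$, the number of inputs $x$ in a nonzero term is bounded for degree reasons. Each input $b_1$ raises the valuation by a fixed positive amount. So the terms tend to zero, and the same is true of the composite terms in \eqref{hom} below.

A term with inputs of degrees $d_i$ has degree $d$, where $1-d=\mu(\beta)+\sum(1-d_i)\in M$. Hence $\f_*b\in V\otimes\Lambda_0$. A term of degree one has either $\beta\neq0$, or $\beta=0$, $k\ge1$ and all inputs equal to $b_1$. Thus $\f_*b$ is bounded, and it is small if $b$ is. The $A_\infty$ relation gives
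\begin{equation}\label{hom}
\m'^{\rho}(\f_*b)=\sum T^{E(\beta)}\rho(\partial\beta)\,\f_{k,\beta}\bigl(b,\dots,b,\m^\rho(b),b,\dots,b\bigr).
\end{equation}
If $\m^\rho(b)=c\one$, the right side equals $c\one$ by unitality. This proves one inclusion, and the reversed path gives the other.
\end{proof}

\section{Non-archimedean analytic and tropical geometry}

The field $\Lambda$ is complete and algebraically closed, with value group $\R$ and residue field $\C$. Let $\mathbb G$ be the Berkovich analytification of $(\Lambda^*)^m$, with coordinates $Y$ and valuation map $\trop:\mathbb G\to\R^m$. For $\xi\in\R^m$, let $\eta_\xi\in\mathbb G$ be the point given by
\[
\Bigl|\sum c_aY^a\Bigr|=\max_a|c_a|\,e^{-\langle\xi,a\rangle}.
\]
It depends continuously on $\xi$. It is an Abhyankar point, since its residue field has transcendence degree $m$ over $\C$. In the coordinates $T^{-\xi}Y$, the affinoid $\trop^{-1}(\xi)$ has reduction $(\C^*)^m$, and $\eta_\xi$ is the only point that reduces to the generic point.

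A \emph{rational polytope} is a compact polyhedron cut out by inequalities with integer slopes and real constants. We use the following facts.

\begin{enumerate}[(N1)]
\item The reduction $\widetilde Z$ of a strictly affinoid space $Z$ is an affine scheme of finite type over $\C$, functorial in $Z$. The reduction map $Z\to\widetilde Z$ is surjective, and it maps $Z(\Lambda)$ onto $\widetilde Z(\C)$. See \cite[6.3.4, 7.1.5]{BGR} and \cite[2.4.4]{Be}.
\item If $Z$ is compact and $p:Z\to\mathbb G$ is a morphism, then $\trop(p(Z))$ is a finite union of rational polytopes \cite[Th\'eor\`eme 3.2]{Du12}.
\item A morphism to a reduced analytic space is flat at all points lying over an Abhyankar point. The flat locus of a morphism is open. A flat boundaryless morphism is open. See \cite[Theorems 10.3.7, 10.3.2, 9.2.3]{Du18}.
\end{enumerate}

Let $\Delta$ be a closed cube centered at $0$, and let $\mathbb B^r$ be the closed unit polydisk with coordinates $x$. Let $Z\subseteq\trop^{-1}(\Delta)\times\mathbb B^r$ be a closed analytic subspace, with projection $p:Z\to\mathbb G$. For $\xi\in\Delta$ and $0<\varrho\le1$, put
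\[
Z_{\xi,\varrho}=Z\cap\{\trop(Y)=\xi,\ |x_i|\le\varrho\text{ for all }i\}.
\]
Let $R(\xi,\varrho)\subseteq(\C^*)^m$ be the set of reductions of $T^{-\xi}Y$, for $(Y,x)\in Z_{\xi,\varrho}(\Lambda)$. Set $R_0(\xi)=R(\xi,1)$ and $R_+(\xi)=\bigcup_{\varrho<1}R(\xi,\varrho)$. We call a subset of $(\C^*)^m$ \emph{large} if it contains a nonempty Zariski open set.

\begin{prop}\label{na}
\begin{enumerate}[\upshape(a)]
\item The set of $\xi$ such that $R_0(\xi)$ is large is closed.
\item If $R_+(0)$ is large, then $R_+(\xi)$ is large for all $\xi$ near $0$.
\item The set of $\xi$ such that $R_0(\xi)\ne\varnothing$ is a finite union of rational polytopes.
\end{enumerate}
\end{prop}

\begin{proof}
By (N1), $R(\xi,\varrho)$ is the image of the $\C$-points under the morphism $\widetilde Z_{\xi,\varrho}\to(\C^*)^m$. By Chevalley's theorem, it is either large or contained in a proper subvariety. It is large exactly when the morphism hits the generic point. By (N1) again, this means that $\eta_\xi\in p(Z_{\xi,\varrho})$.

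In particular, $R_0(\xi)$ is large if and only if $\eta_\xi$ lies in the compact set $p(Z)$. This proves (a).

A large set is not contained in a countable union of proper subvarieties. So $R_+(\xi)$ is large if and only if $R(\xi,\varrho)$ is large for some $\varrho<1$. Let $Z^\circ$ be the open subset of $Z$ where $\trop(Y)\in\operatorname{int}\Delta$ and all $|x_i|<1$. For $\xi\in\operatorname{int}\Delta$, we conclude that $R_+(\xi)$ is large if and only if $\eta_\xi\in p(Z^\circ)$.

The space $Z^\circ$ is a closed analytic subspace of the product of $\trop^{-1}(\operatorname{int}\Delta)$ with an open polydisk. Hence $p|_{Z^\circ}$ is boundaryless. Suppose that $z\in Z^\circ$ lies over $\eta_0$. By (N3), $p$ is flat on an open neighborhood of $z$ in $Z^\circ$, and the image of this neighborhood is open. The image therefore contains $\eta_\xi$ for all small $\xi$, which proves (b).

Finally, a nonempty strictly affinoid space has a $\Lambda$-point. So the set in (c) is $\trop(p(Z))$, and (N2) applies.
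\end{proof}

\section{Continuation of unobstructedness}

We work in Situation \ref{sit}. Choose a splitting $H_1(L)=\Z^m\oplus\mathrm{Tors}$, which identifies $\TT$ with $(\C^*)^m$. All points of $\TT$ restrict to the same character of $\mathrm{Tors}$, and we include its value in the symbol $Y^{\partial\beta}$.

\subsection{The local Maurer--Cartan space}
Fix $s_0$, a structure $J$ as in Situation \ref{sit}(ii), and an algebra $\m$ for $(L_{s_0},J)$. Let $x=(x_1,\dots,x_r)$ be linear coordinates on the part of $V$ of degree $\ge3$. Define
\[
\mathcal Q(Y,x)=\sum_{\beta\in G(J)}T^{E(\beta)}Y^{\partial\beta}P_\beta(x)\quad\text{modulo }H^0(L).
\]

\begin{prop}\label{chart}
For a small cube $\Delta$, the components of $\mathcal Q$ are analytic functions on $\trop^{-1}(\Delta)\times\mathbb B^r$. Let $Z$ be their zero locus. Then $\cR_\bullet(s)=R_\bullet(\xi(s))$ for all $s$ near $s_0$.
\end{prop}

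\begin{proof}
Choose $\Delta$ so small that $F_{\alpha*}J$ is tame whenever $\alpha$ is the harmonic representative of some $\xi\in\Delta$. Gromov compactness for the graph of $\alpha$ shows that $E_\xi(\beta)\to\infty$ on $G(J)$. The minimum of $E_\xi(\beta)$ over $\Delta$ is attained at a vertex, so it also tends to infinity. Each $P_\beta$ has norm at most one on $\mathbb B^r$. This proves convergence.

By (F3) and Lemma \ref{invariance}, we may compute $\cR_\bullet(s)$ from the same operators $\m_{k,\beta}$, with $E$ replaced by $E_\xi$ for $\xi=\xi(s)$. The $\Lambda$-points of $\trop^{-1}(\xi)$ are uniquely of the form $Y=T^\xi\rho\,e^{b_1}$, with $\rho\in\TT$ and $b_1\in H^1(L;\Lambda_+)$. By \eqref{divisor}, $\mathcal Q(Y,x)=0$ if and only if $b_1+x$ is a weak bounding cochain for $\rho$ on $L_s$.
\end{proof}

\subsection{Generic periods}
\begin{lem}\label{galois}
If $L_s$ has generic periods, then each of $\cR_+(s)$ and $\cR_0(s)$ is either empty or equal to $\TT$.
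\end{lem}

\begin{proof}
Let $\rho,\rho'\in\TT$. Their ratio is trivial on torsion. By genericity, the character $\beta\mapsto(\rho'/\rho)(\partial\beta)$ of $\Gamma$ is trivial on $\ker E$, so it descends to $E(\Gamma)\subseteq\R$. Since $\C^*$ is divisible, it extends to a homomorphism $\chi:\R\to\C^*$. The formula
\[
\sigma\Bigl(\sum a_iT^{\lambda_i}\Bigr)=\sum a_i\chi(\lambda_i)T^{\lambda_i}
\]
defines an isometric $\C$-linear automorphism of the field $\Lambda$. The operators $\m_{k,\beta}$ are real, so $\sigma(\m^\rho(b))=\m^{\rho'}(\sigma b)$. Thus $\sigma$ carries small or bounded weak bounding cochains for $\rho$ to cochains of the same kind for $\rho'$.
\end{proof}

\subsection{Proofs of the continuation theorems}
\begin{proof}[Proof of Theorem \ref{general}]
Statements (a) and (c) are local in $\cS$, and the flux is continuous. They follow from Propositions \ref{chart} and \ref{na}. Statement (b) follows from Lemma \ref{galois}. The argument is valid in any Situation \ref{sit}.
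\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cases} we may take $V=H^1(L)$. Then $r=0$, $\mathcal Q=Q$ and $\cR_+=\cR_0$. Hence $\cG_+=\cG_0$. This set is open and closed, so it is empty or equal to $\cS$.

We claim that it is the set of properly unobstructed members. If $Q=0$, then $b=0$ is a weak bounding cochain for every $\rho$. If $Q\ne0$, write
\begin{equation}\label{initial}
Q=T^\Psi q(Y)+(\text{terms of higher valuation}),
\end{equation}
where $q$ is a nonzero vector of complex Laurent polynomials. The coefficient of $T^\Psi$ in $Q(\rho e^{b_1})$ is $q(\rho)$. So $\cR_0\subseteq q^{-1}(0)$, and $\cR_0$ is not large. This proves the claim. The first assertion of the theorem now follows from Theorem \ref{general}(b).

For the second assertion, only the dimension bound remains. In the chart at $s_0$, let $\sum c_aY^a$ be a nonzero component of $Q$. For $\xi$ outside countably many hyperplanes, the numbers $\val(c_a)+\langle\xi,a\rangle$ with $c_a\neq0$ are pairwise distinct. The series then has no zero over $\xi$. So none of the polytopes has dimension $m=b_1(L)$.
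\end{proof}

\section{An obstructed torus}

We prove Theorem \ref{example}, first for $X=\C^n$.

\subsection{The construction}
Use coordinates $(u,v,w)\in\C\times\C^2\times\C^{n-3}$, and put $z=uv\in\C^2$. On $\{u\ne0\}$, the functions $(u,z,w)$ are coordinates with values in $\C^*\times\C^{n-1}$. Let $C=\{z=0\}\subset\C^{n-1}$.

Put $\nu=e^{i\pi/3}$. The unitary affine group acts transitively on complex affine subspaces of codimension two. Since $n\ge4$, we can therefore choose unitary affine coordinates $(y_0,\dots,y_{n-2})$ on $\C^{n-1}$ in which
\[
C=\{\ell_1=\ell_2=0\},\qquad\ell_1=y_1+y_2-1,\qquad\ell_2=y_0-y_1+\nu.
\]
The pair $(\ell_1,\ell_2)$ is an invertible linear transform of $(z_1,z_2)$. Consider the torus
\[
K=\{|y_0|=\tfrac12,\ |y_1|=\dots=|y_{n-2}|=1\}.
\]
A point of $C$ with $|y_1|=|y_2|=1$ satisfies
\begin{equation}\label{twopoints}
(y_0,y_1,y_2)=(0,\nu,\bar\nu)\qquad\text{or}\qquad(y_0,y_1,y_2)=(-i\sqrt3,\bar\nu,\nu).
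\end{equation}
Hence $K\cap C=\varnothing$. Fix $0<\delta<\operatorname{dist}(K,C)$.

Put $t=|u|^2+|z|^2=|u|^2(1+|v|^2)$. Let $\chi$ be a smooth function equal to $1$ on $[0,\delta^2/2]$ and to $0$ on $[\delta^2,\infty)$. Define
\[
\phi=|u|^2+|z|^2+|w|^2+\epsilon\bigl(\chi(t)\log t-\log|u|^2\bigr).
\]
The open set $\{t<\delta^2/2\}$ contains $\{u=0\}$, and on it the bracket equals $\log(1+|v|^2)$. So $\phi$ is smooth on $\C^n$ and strictly plurisubharmonic on this set. On $\{t\ge\delta^2/2\}$ we use the coordinates $(u,z,w)$. There $\log|u|^2$ is pluriharmonic and $\chi(t)\log t$ has bounded Hessian. We can thus fix $0<\epsilon<1/4$ such that $\omega=\frac i2\partial\bar\partial\phi$ is a K\"ahler form on $\C^n$.

On $\{t>\delta^2\}$, the form $\omega$ is standard in the coordinates $(u,z,w)$. So
\[
L(R,K')=\{|u|=R,\ (z,w)\in K'\}
\]
is Lagrangian if $K'=K$ and $R>0$, and also if $K'$ is any Lagrangian in $\C^{n-1}$ and $R>\delta$. Our torus is
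\[
L=L\bigl(\sqrt{\epsilon/2},\,K\bigr).
\]

\subsection{The isotopy}
First increase $R$ beyond $\delta$. Then move $K$, by a path of unitary affine maps, to a product torus in the coordinates $(z,w)$. The resulting $L(R,K')$ is an orbit of the standard $T^n$-action on $(u,v,w)$, and $\phi$ is invariant under this action.

To compare $\omega$ with the standard form, put $\tau=|u|^2+|v|^2+|w|^2$ and choose $c$ such that the isotopy lies in $\{\tau<c\}$. Let $\theta(\tau)$ be a cut-off equal to $1$ for $\tau\le c+1$ and to $0$ for $\tau\ge c+2$. Let $h(\tau)$ be smooth and convex, zero for $\tau\le c$, with $h'>0$ for $\tau>c$ and $h'=1$ for $\tau\ge c+1$. For large $A$, the function $\theta\phi+Ah$ is strictly plurisubharmonic, and we use it in place of $\phi$. This changes nothing near the isotopy.

The new potential is $T^n$-invariant and differs from $A\tau$ by a constant outside a compact set. Apply Moser's argument to the linear path of potentials, and then dilate. This gives a $T^n$-equivariant symplectomorphism from $(\C^n,\omega)$ to standard $\R^{2n}$. Under it, the complex structure becomes a tame $J$ that is standard outside a compact set, and our isotopy ends at a product torus.

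\subsection{The disks of least area}
Let $f$ be a nonconstant holomorphic disk with boundary on $L$. The functions $u\circ f$ and $y_j\circ f$ have constant modulus on the boundary. They are therefore multiples of finite Blaschke products, say of degrees $d$ and $k_j$. Put $k=\sum k_j$.

Near $L$, the form $\omega$ has the global primitive $\frac i4(\bar\partial-\partial)\phi$. Its period on the $u$-circle is $\pi(R^2-\epsilon)=-\pi\epsilon/2$. Also, $du\,dv_1\,dv_2=u^{-2}\,du\,dz_1\,dz_2$. Hence
\begin{equation}\label{area}
E(f)=\pi\Bigl(\frac{k_0}4+k_1+\dots+k_{n-2}-\frac{d\epsilon}2\Bigr),\qquad\mu(f)=2(k-d).
\end{equation}

\begin{lem}\label{least}
The least area of a nonconstant disk is $E_*=\pi(1/4-\epsilon/2)$. It is attained in a single class $\beta_*$, and $\mu(\beta_*)=0$. The disks in this class are regular, and $\mathrm{ev}$ maps $\mathcal M_1(\beta_*)$ diffeomorphically onto the subtorus $\{y_1=\nu,\ y_2=\bar\nu\}$ of $L$.
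\end{lem}

\begin{proof}
Each $z_i\circ f$ is an affine combination of the $y_j\circ f$, so it is a rational function of degree at most $k$. They are not both zero, because $K\cap C=\varnothing$. Both are divisible by $u\circ f$ on the disk, because $z=uv$. Therefore $d\le k$, and in particular $k\ge1$. By \eqref{area}, $E(f)\ge kE_*$. Equality $E(f)=E_*$ holds exactly when $k=k_0=d=1$. This determines the class $\beta_*$ and gives $\mu(\beta_*)=0$.

Take a disk in this class, with marked point $1$. It has a unique parametrization in which $u=u(1)\zeta$. The $y_j$ with $j\ge1$ are constant. At $\zeta=0$ we have $z=0$ and $|y_0|<1/2$. By \eqref{twopoints}, this forces $y_1=\nu$, $y_2=\bar\nu$ and $y_0=y_0(1)\zeta$. Conversely, all such data define a disk, since $v=z/u$ is then constant. This identifies $\mathcal M_1(\beta_*)$ with the stated subtorus.

The linearized operator has index $n+\mu(\beta_*)=n$. For regularity, it suffices to show that its kernel has dimension at most $n$. An element of the kernel is determined by the holomorphic functions $\dot u$ and $\dot y_j$ that it induces. On the boundary, $\dot u/u$ and $\dot y_j/y_j$ are purely imaginary. So $\dot u$ and $\dot y_0$ each lie in a real three-dimensional space, in which the value at $0$ is an arbitrary complex number. For $j\ge1$ we have $\dot y_j=ic_jy_j$ with $c_j\in\R$. This gives $n+4$ real parameters.

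Differentiating $z=uv$ at $\zeta=0$ gives $\dot\ell_i(0)=\dot u(0)\,(\ell_i/u)(0)$. For $i=1$ this reads $c_1\nu+c_2\bar\nu=0$, so $c_1=c_2=0$. For $i=2$ it determines $\dot y_0(0)$ from $\dot u(0)$. These are four independent real conditions, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
There are no nonconstant holomorphic spheres in $\C^n$. By Lemma \ref{least} and (F4), $\m_{0,\beta_*}$ is a nonzero class in $H^2(L;\R)$, for any spin structure.

Consider the component of degree two in \eqref{divisor}. If $\mu(\beta)=0$, the terms of $P_\beta(x)$ with $k\ge1$ have degree at least four. So $\beta=0$ contributes nothing, and $\beta_*$ contributes only through $\m_{0,\beta_*}$. All other classes have area greater than $E_*$. For every $\rho$ and every bounded $b$, the component is therefore
\[
T^{E_*}\rho(\partial\beta_*)\,\m_{0,\beta_*}+(\text{terms of higher valuation})\ \ne\ 0.
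\]
By Lemma \ref{invariance}, this proves the theorem for $\C^n$.

For general $X$, take a ball of radius $a$ in $\R^{2n}$ that contains the isotopy and outside which $J$ is standard. Rescale the ball of radius $a+3$, embed it in a Darboux chart of $X$, and extend $J$. We measure lengths and areas before rescaling. A stable disk on $L$ that leaves the ball of radius $a+2$ passes through a point at radius $a+1$. By the monotonicity inequality its area is at least $\pi>E_*$. So the stable disks of area at most $E_*$ are those found above, and the same computation applies.
\end{proof}

\begin{rmk}
By \eqref{area} and the bound $d\le k$, the torus $L\subset\C^n$ bounds no $J$-holomorphic disk of negative Maslov index. So it is not enough to impose (C) at the two ends of an isotopy. By Theorem \ref{general}(a), every isotopy from the Clifford torus to $L$ meets $\cG_0\setminus\cG_+$.
\end{rmk}

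\section{Applications}

\begin{proof}[Proof of Proposition \ref{monotone}]
On $L_0$ we have $E=\lambda\mu$ on $\Gamma$, with $\lambda>0$. All nonconstant stable disks then have $\mu\ge2$, so every $\m_{0,\beta}$ lies in $H^0(L)$ and $Q=0$. For $n\le3$, Theorem \ref{main} applies.

Now let the flux be linear, so that the area function of $L_t$ is $E_t=\lambda\mu+t\langle\xi,\partial\,\cdot\,\rangle$. We use Situation \ref{sit} with $M=2\Z$. Subdivide $[0,1]$ into intervals, each contained in a chart of Proposition \ref{chart}, the first chart being centered at $0$. On the first interval, $b=0$ is a weak bounding cochain for every $\rho$.

Let $0<t<t'$ lie in one chart, so that the same operators $\m_{k,\beta}$ serve for both. Then
\[
E_{t'}=\kappa E_t-c\mu,\qquad\kappa=t'/t,\qquad c=(\kappa-1)\lambda>0.
\]
Let $\sigma$ be the automorphism $T^a\mapsto T^{\kappa a}$ of $\Lambda$. Given a small $b=\sum_db_d$ on $L_t$, with $b_d$ of degree $d$, put $b'=\sum_dT^{c(d-1)}\sigma(b_d)$. This is again small. A term with inputs of degrees $d_i$ has degree $D=2-\mu(\beta)+\sum(d_i-1)$. Hence the degree $D$ part of $\m^\rho(b')$ on $L_{t'}$ is $T^{c(D-2)}$ times the image under $\sigma$ of the degree $D$ part of $\m^\rho(b)$ on $L_t$. Thus $\cR_+(t)\subseteq\cR_+(t')$, and by induction $\cR_+(1)=\TT$.

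The last assertion is Theorem \ref{example}. Indeed, product tori in $\C^n$, or in the standard ball of $\mathbb{CP}^n$, are Lagrangian isotopic to the Clifford torus.
\end{proof}

\begin{proof}[Proof of Proposition \ref{syz}]
By Theorem \ref{main}, we may assume that $Q\neq0$ for every fiber. Since $\mu\ge0$, the series $Q$ takes values in $H^2(L)$.

We first show that $\Psi$ and $q$ in \eqref{initial} are independent of choices. Apply \eqref{hom} with $b=0$, and use unitality and $\f_{1,0}=\mathrm{id}$. This gives
\[
Q'(\rho\,e^{\f_*0})=Q(\rho)+(\text{terms of valuation}>\Psi)\qquad\text{for all }\rho.
\]
Comparing lowest terms gives $\Psi'=\Psi$ and $q'=q$. So $\Psi$ is a function on $B$.

The flux gives affine coordinates on $B$. In a chart, write $Q=\sum c_aY^a$. Then
\[
\Psi(\xi)=\min_a\bigl(\val(c_a)+\langle\xi,a\rangle\bigr),
\]
and by convergence only finitely many $a$ matter. Hence $\Psi$ is continuous and concave along affine segments. The hypothesis on $B'$ gives $\Psi\ge\min_{B'}\Psi$ on a dense set, hence everywhere. A concave function is constant near any point where it attains its minimum. Since $B$ is connected, $\Psi$ is constant.

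If $Y^a$ occurs in $q$ at the center of a chart, then $\Psi(\xi)\le\Psi(0)+\langle\xi,a\rangle$ for all small $\xi$. This forces $a=0$. Thus $q$ is a nonzero class in $H^2(L;\R)$, namely the leading coefficient of $c_0$. It is locally constant on $B$, hence monodromy invariant. Finally, $\cR_0\subseteq q^{-1}(0)=\varnothing$ for every fiber.
\end{proof}

\end{document}
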